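\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cP}{\mathcal{P}}
\allowdisplaybreaks

\title{Darboux Integrable Wave Map Systems:\\ the Global Cauchy Problem and the Possible Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vassiliou reduced the local Cauchy problem for wave maps from $\R^{1,1}$ into one Lorentzian surface to an equation of Lie type. We find all surfaces whose wave map system is Darboux integrable at any order. Locally they are the metrics $dU\,dV/(a(U)V+b(U))$ with $a$, $b$ of degree at most two, and they include Lorentzian metrics with no Killing field. For each of these metrics and arbitrary smooth data, one linear equation of Lie type yields the solution and its exact maximal domain. For Vassiliou's metric we obtain a necessary and sufficient condition for global existence, and a sharp escape velocity condition with no restriction on the initial curve. We also prove that a Riemannian target of any dimension is Darboux integrable if and only if its curvature tensor is a covariant derivative, $R=\nabla C$. Such a target is a steady Ricci soliton, and it is flat if it is compact.
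\end{abstract}

\section{Introduction}

A \emph{wave map} from the Minkowski plane $(\R^{1,1},dx\,dy)$ to a pseudo-Riemannian manifold $(N,g)$ is a critical point of the energy $\int g(\varphi_x,\varphi_y)\,dx\,dy$, that is, a solution of
\[
\nabla_y\varphi_x=0.
\]
Gu \cite{Gu} proved that smooth Cauchy data evolve for all time when the target is Riemannian and complete. For indefinite or incomplete targets there is no such theorem, and exactly solvable cases offer one way to see what happens instead.

Vassiliou \cite{V} studied the Darboux integrable target
\begin{equation}\label{g0}
g_0=\frac{du_1^2-du_2^2}{1+e^{-u_1}},\qquad (u_1,u_2)\in\R^2 .
\end{equation}
His main theorem expresses the local solution of the Cauchy problem through an equation of Lie type for ${\rm SL}(2)$, which he reduces to a Riccati equation and a quadrature. The first integrals he uses are singular where $\varphi_x$ or $\varphi_y$ is null. He asked how the Cauchy data govern the singularities of the Riccati equation, which intrinsic properties of a metric make its wave map system Darboux integrable, and what this implies for the geometry and topology of the target.

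Anderson and Fels \cite{AF} reduced the Cauchy problem for a general Darboux integrable system, locally and for generic data, to an equation of Lie type. Clelland and Vassiliou \cite{CV} solved it by quadratures for the metric $du\,dv/(u+v)$. The metric \eqref{g0} and its Riemannian counterpart, the cigar, are the two-dimensional black holes of string theory. Their solution by linear ordinary differential equations and ${\rm SL}(2)$ matrices is known in that subject \cite{BarsSchulze,MW,KLT}. As for classification, Ream \cite{Ream} listed the Riemannian surfaces that are Darboux integrable at order 2 or 3. A missing case was supplied in \cite{CV}, where it is also noted that one of Ream's metrics is the cigar Ricci soliton. Two-component systems with integrals of orders one and two were studied by Zhiber and Kostrigina \cite{ZK1,ZK2}. We know of no earlier classification of targets without a bound on the order.

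Our first main result, Theorem~\ref{cauchy}, solves the Cauchy problem on its maximal domain, for all smooth data, for a family of metrics containing \eqref{g0}. Theorem~\ref{global} uses it to decide global existence for \eqref{g0}. The second main result determines the targets to which Darboux's method applies. Theorem~\ref{riem} does this for Riemannian manifolds of every dimension. Theorem~\ref{surf} does it for surfaces of every signature, and shows that the family in Theorem~\ref{cauchy} locally exhausts them.

We now fix the notion of integrability. Let $n=\dim N$, let $J^m$ be the bundle over $N$ of $m$-jets of curves, and let $D_x$, $D_y$ be the total derivatives along wave maps. A \emph{first integral of order $m$} is a function $I(x,\varphi,\varphi_x,\dots,\partial_x^m\varphi)$ on an open subset of $\R\times J^m$ with $D_yI=0$. Exchanging $x$ and $y$ gives the first integrals of the other characteristic system.

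\begin{definition}\label{DI}
The wave map system is \emph{Darboux integrable at order $m$} at a jet if near that jet there are first integrals $I^1,\dots,I^n$ of order $m$ whose Jacobian with respect to $\partial_x^m\varphi$ is invertible. The metric is \emph{Darboux integrable} if the base points of such jets, of any orders, are dense in $N$.
\end{definition}

The Jacobian condition is the transversality required in \cite{AFV}. It cannot be replaced by a count of first integrals, because $x$, $\alpha=g(\varphi_x,\varphi_x)$, $D_x\alpha,\dots$ are first integrals for every metric. All metrics are smooth, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\section{The Cauchy problem}

Consider the metrics
\begin{equation}\label{model}
g=\frac{dU\,dV}{q(U,V)},\qquad q=a(U)V+b(U),
\end{equation}
where $a\not\equiv0$ and $b$ are polynomials of degree at most two. In the Lorentzian case everything is real, $N$ is an open subset of $\{q\ne0\}\subset\R^2$, and we put $\mathbb K=\R$. In the definite case $V=\bar U$, the function $q(U,\bar U)$ is real, $N$ is an open subset of $\{q\neq0\}\subset\mathbb C$, and we put $\mathbb K=\mathbb C$. Flat metrics arise from $q=\pm UV$. The wave map system is
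\begin{equation}\label{wm}
qU_{xy}=q_UU_xU_y,\qquad qV_{xy}=q_VV_xV_y .
\end{equation}

Reparametrising $x$ and $y$ separately preserves \eqref{wm}. So we may take any connected non-characteristic initial curve to be the diagonal $x=y=s$, with $s$ in an open interval $\mathcal I$. Cauchy data are then smooth functions $U,V,U_x,U_y,V_x,V_y$ of $s$ with $\dot U=U_x+U_y$ and $\dot V=V_x+V_y$.

Let $\Delta(x,y)$ be the closed triangle with vertices $(x,y)$, $(x,x)$, $(y,y)$. A \emph{development} is an open neighbourhood of the diagonal in $\mathcal I^2$ that contains $\Delta(x,y)$ whenever it contains $(x,y)$. By the usual Gronwall argument, a development carries at most one solution with given data.

On polynomials of degree at most one in an auxiliary variable $t$, define
\[
\T f=a(t)f'-\tfrac12a'(t)f .
\]
This operator preserves that space, and $\T^2=k/4$ for the constant $k=a'^2-2aa''$. So the space is a module over the commutative algebra $\mathbb A=\mathbb K[\T]/(\T^2-k/4)$. From the data form
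\[
\nu=\frac{q_UU_y+q_VV_x}{2q},\qquad \xi=U_x,\qquad \zeta=-\frac{V_x}{q},\qquad \kappa=\frac{q_{UU}U_y+q_{UV}V_x}{2q},
\]
\[
L(s)=\begin{pmatrix}\nu&\xi\\ \kappa+\zeta\T&-\nu\end{pmatrix},\qquad
G^0(s)=\begin{pmatrix}t-U&q\\-1&q_U+\frac12q_{UU}(t-U)\end{pmatrix},
\]
where $q$ and its derivatives are evaluated at $(U(s),V(s))$.

\begin{theorem}\label{cauchy}
Given any smooth Cauchy data in $N$, let $A:\mathcal I\to{\rm SL}(2,\mathbb A)$ solve the equation of Lie type $\dot A=LA$, and put
\[
G(x,y)=A(x)A(y)^{-1}G^0(y)=\begin{pmatrix}f&z\\w&e\end{pmatrix},\qquad f=f_1t+f_0 .
\]
\begin{enumerate}
\item The equations
\begin{equation}\label{sol}
U=-f_0/f_1,\qquad \det G=a(t)V+b(t)
\end{equation}
define a smooth function $V$ on $\mathcal I^2$ and a smooth function $U$ on $\{f_1\ne0\}$. They take the given data and satisfy \eqref{wm}.
\item Let $\mathcal G$ be the open set on which $f_1\ne0$, $q(U,V)\neq0$ and $(U,V)\in N$ (in the definite case, $U\in N$). The largest development on which the Cauchy problem has a solution with values in $N$ is
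\[
\mathcal D=\{(x,y):\Delta(x,y)\subset\mathcal G\},
\]
and the solution there is \eqref{sol}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
\tilde L=\begin{pmatrix}-\nu&\tilde\kappa+\tilde\zeta\T\\ \tilde\xi&\nu\end{pmatrix},\qquad
\tilde\xi=-\frac{U_y}q,\qquad\tilde\zeta=V_y,\qquad\tilde\kappa=-\tfrac12(q_{UU}U_x+q_{UV}V_y).
\]
The Wronskian $[f,z]=fz'-zf'$ is independent of $t$, and $f\T z-z\T f=a(t)[f,z]$. Hence, for any matrix $G$ with entries $f,z,w,e$ as above, the derivatives of $\det G$ in the directions $LG$ and $G\tilde L$ are
\begin{equation}\label{ddet}
\zeta[f,z]\,a(t)\qquad\text{and}\qquad\tilde\zeta[f,w]\,a(t).
\end{equation}

We claim that $\dot G^0=LG^0+G^0\tilde L$. Since $\T(t-U)=q_V+\frac12q_{UV}(t-U)$, the $(1,1)$, $(2,1)$ and $(1,2)$ entries on the right are
\[
-U_x-U_y=-\dot U,\qquad 2\nu-\frac{q_VV_x+q_UU_y}{q}=0,\qquad 2\nu q+q_UU_x+q_VV_y=\dot q .
\]
Also $\det G^0=q(t,V)$, so by \eqref{ddet} both sides change the determinant at the rate $\dot Va(t)$. As $t-U$ is a nonzero polynomial, the $(2,2)$ entries agree too.

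It follows that $B=A^{-1}G^0$ satisfies $\dot B=B\tilde L$, and therefore
\begin{equation}\label{Gxy}
G_x=L(x)G,\qquad G_y=G\tilde L(y),\qquad G(s,s)=G^0(s).
\end{equation}
From now on $\xi,\zeta$ are evaluated at $x$ and $\tilde\xi,\tilde\zeta$ at $y$. By \eqref{ddet}, $\det G-b$ remains a scalar multiple of $a$. Thus $V$ is well defined, with $V_x=\zeta[f,z]$ and $V_y=\tilde\zeta[f,w]$. Where $f_1\ne0$, the identity $f(U)=0$ gives
\begin{equation}\label{first}
\begin{gathered}
q(U,V)=-z(U)w(U),\qquad f_1U_x=-\xi w(U),\qquad f_1U_y=-\tilde\xi z(U),\\
V_x=-\zeta f_1z(U),\qquad V_y=-\tilde\zeta f_1w(U).
\end{gathered}
\end{equation}
On the diagonal these are the prescribed derivatives. By \eqref{Gxy},
\[
V_{xy}=\zeta\tilde\zeta[f,\T f]=-\zeta\tilde\zeta f_1^2a(U),
\]
which with \eqref{first} is the second equation of \eqref{wm}. Next apply $\partial_x\partial_y$ to $f(U)=0$. The terms containing $\nu(x)$ or $\nu(y)$ cancel by \eqref{first}, leaving
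\[
f_1^2U_{xy}=-\xi\tilde\xi\,(f_1e-z'w-zw')\big|_{t=U}=-\xi\tilde\xi\,q_U .
\]
Since $f_1^2U_xU_y=-\xi\tilde\xi q$, this is the first equation. Part 1 is proved.

The set $\mathcal D$ is a development. In the definite case $(\bar V,\bar U)$ solves \eqref{wm} on $\mathcal D$ with the same data as $(U,V)$, so $V=\bar U$ there. In both cases, then, \eqref{sol} is a wave map from $\mathcal D$ to $N$.

Suppose a solution $\varphi$ exists on a development not contained in $\mathcal D$. Some triangle in it meets the complement of $\mathcal G$. Choose $(x,y)$ in this intersection with $|x-y|$ least. The segment from $(y,y)$ to $(x,y)$, without its last point, lies in $\mathcal D$, so $\varphi$ is given by \eqref{sol} on it. Hence $U$, $U_x$ and $1/w(U)=-z(U)/q$ are bounded on the segment. By \eqref{Gxy} and \eqref{first},
\[
\partial_xf_1=\big(\nu-U_xw'/w(U)\big)f_1
\]
there, so $f_1(x,y)\ne0$. By continuity \eqref{sol} equals $\varphi$ at $(x,y)$. Then $(x,y)\in\mathcal G$, a contradiction.
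\end{proof}

For real coefficients the group ${\rm SL}(2,\mathbb A)$ is ${\rm SL}(2,\R)^2$, ${\rm SL}(2,\R)\ltimes\mathfrak{sl}(2,\R)$ or ${\rm SL}(2,\mathbb C)$ according as $k>0$, $k=0$ or $k<0$.

\section{Global existence and the Riccati equation}

For the metric \eqref{g0} put
\[
u=u_1+u_2,\qquad v=u_1-u_2,\qquad U=e^{u/2},\qquad V=e^{v/2}.
\]
Then $g_0=4\,dU\,dV/q$ on $N=\{U,V>0\}$, with $q=1+UV=1+e^{u_1}$. The factor $4$ does not affect wave maps. The functions $u$, $v$ satisfy the system considered in \cite{V},
\[
u_{xy}+\frac{u_xu_y}{2(1+e^{u/2+v/2})}=0,\qquad v_{xy}+\frac{v_xv_y}{2(1+e^{u/2+v/2})}=0 .
\]
Take $\mathcal I=\R$ and call a solution \emph{future global} if $\mathcal D\supset\{x\ge y\}$. Here $\nu=(VU_y+UV_x)/(2q)$. Let $M(x,y)\in{\rm SL}(2,\R)$ be defined from the data by
\[
\partial_xM=\begin{pmatrix}\nu&U_x\\V_x/q&-\nu\end{pmatrix}\!(x)\;M,\qquad M(y,y)=1 .
\]

\begin{theorem}\label{global}
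Consider arbitrary smooth Cauchy data for the metric \eqref{g0}.
\begin{enumerate}
\item The solution is
\[
U(x,y)=e^{-\int_y^x\nu}\big(M_{11}U(y)+M_{12}\big),\qquad V(x,y)=e^{\int_y^x\nu}\big(M_{21}q(y)+M_{22}V(y)\big).
\]
These functions are smooth on $\R^2$, and $\mathcal D=\{(x,y):U,V>0\text{ on }\Delta(x,y)\}$.
\item The solution is future global if and only if every solution of the Riccati equation
\begin{equation}\label{ric}
\dot r=U_x+2\nu r-\frac{V_x}{q}\,r^2
\end{equation}
that satisfies $U\le r\le U+1/V$ at some $s_0$ stays positive and finite for all $s\ge s_0$. It exists on $\R^2$ if and only if all these solutions are positive and finite for every $s\in\R$.
\item Let $\psi_i=(\partial_x-\partial_y)u_i$ be the initial velocity. If
\begin{equation}\label{escape}
\sqrt{1+e^{u_1}}\;\psi_1\ge|\psi_2|
\end{equation}
at every point of the initial curve, the solution is future global. In particular, all data with zero velocity have a solution on $\R^2$. Conversely, constant data that violate \eqref{escape} are never future global.
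\end{enumerate}
\end{theorem}

\begin{proof}
1. Here $a(t)=t$, so $\T1=-\frac12$ and $\T t=\frac12t$. The operator $\kappa+\zeta\T=(V_x/q)(\frac12-\T)$ annihilates $t$ and multiplies constants by $V_x/q$. Since $q_{UU}=0$, we get that $f_1=\exp\int_y^x\nu$, that $z,w,e$ are independent of $t$, and that
\[
\begin{pmatrix}f_0&z\\w&e\end{pmatrix}=M(x,y)\begin{pmatrix}-U&q\\-1&V\end{pmatrix}\!(y).
\]
Now \eqref{sol} reads $U=-f_0/f_1$, $V=f_1e$.

2. Fix $y$. The ratios $f_0/w$ and $z/e$ solve \eqref{ric} as functions of $x$, with values $U(y)$ and $U(y)+1/V(y)$ at $x=y$. They are positive and finite on an interval containing $y$ exactly when none of $f_0,w,z,e$ vanishes on it. Since $-zw=1+UV$, this happens exactly when $U,V>0$ on the interval. Solutions that start between these two remain between them.

3. Put $\rho=\sqrt q>1$ and substitute $Vr=q+\rho\eta$. Equation \eqref{ric} becomes
\[
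2\rho\,\dot\eta=v_y-(\rho\psi_1-\psi_2/\rho)\,\eta-v_x\eta^2 .
\]
The band in part 2 becomes $-1/\rho\le\eta\le0$, and $r>0$ becomes $\eta>-\rho$. As $v_x-v_y=\psi_1-\psi_2$, the right side equals
\[
-(\rho+1)(\psi_1-\psi_2/\rho)\ \text{ at }\eta=1,\qquad(\rho-1)(\psi_1+\psi_2/\rho)\ \text{ at }\eta=-1 .
\]
So \eqref{escape} makes $[-1,1]$ forward invariant, and part 2 applies. For zero velocity, exchanging $x$ and $y$ gives the past as well.

Constant data give a geodesic with parameter $(x-y)/2$. Along it
\[
\ddot u_1=-\frac{\dot u_1^2+\dot u_2^2}{2q},\qquad c=\frac{\dot u_1^2-\dot u_2^2/q}{1+e^{-u_1}}\quad\text{is constant}.
\]
Indeed $c$ is the squared speed plus the square of the conserved momentum $\dot u_2/(1+e^{-u_1})$. If \eqref{escape} fails, then either $\dot u_1<0$ initially, or $c<0$ and hence $\ddot u_1\le c/2$. A future complete geodesic would therefore have $\dot u_1<0$ at some time. From then on $q$ is at most its value $q_*$ at that time, so $\ddot u_1\le-\dot u_1^2/(2q_*)$. This forces blow-up in finite time.
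\end{proof}

Part 3 says that a wave map into \eqref{g0} exists for all future time as soon as each geodesic launched by its initial velocity does, whatever the initial curve.

\begin{example}
It is asked in \cite[Example~2]{V} whether the solution with constant data $U=\lambda$, $V=1/\lambda$, $u_x=v_x=-u_y=-v_y=1/\sqrt2$ is global. Here $\nu=0$ and
\[
U/\lambda=\lambda V=\cosh\frac{x-y}4+\sqrt2\,\sinh\frac{x-y}4 ,
\]
so $\mathcal D$ is the half-plane $x-y>-4\ln(1+\sqrt2)$.
\end{example}

\section{Darboux integrable Riemannian targets}\label{sec4}

We use the characteristic Lie algebra of the system, as in \cite{SY,ZK1}, and interpret its lowest terms as a holonomy algebra. Up to the end of Lemma~\ref{nec} the signature is arbitrary.

Let $\cP\subset T^*N\otimes\so(TN)$ consist of those $\omega$ for which
\begin{equation}\label{cyc}
g(\omega(X)Y,Z)+g(\omega(Y)Z,X)+g(\omega(Z)X,Y)=0 .
\end{equation}
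For a subalgebra $\h\subset\so(T_pN)$, let $\cP(\h)$ be the space of elements of $\cP_p$ with values in $\h$. These spaces are familiar from Lorentzian holonomy \cite{Le}. By the first Bianchi identity $R(w,\cdot)\in\cP$. So the equation
\begin{equation}\label{C}
\nabla_wC=R(w,\cdot)\qquad\text{for all }w\in TN
\end{equation}
defines a connection on $\cP$ with structure group ${\rm O}(T_pN)\ltimes\cP_p$, acting by affine maps. Let $\mathfrak a_p$ be its infinitesimal holonomy algebra. The linear part of $\mathfrak a_p$ is the infinitesimal holonomy algebra $\h_p$ of $g$. Let $\mathfrak n_p=\mathfrak a_p\cap\cP_p$ be its ideal of translations.

Call $p$ \emph{regular} if $\dim\mathfrak a$ and $\dim\h$ are constant near $p$. Regular points form a dense open set. At such points $\mathfrak a_p$ and $\h_p$ are the Lie algebras of the local holonomy groups \cite[Chapter~II, \S10]{KN}. In particular a fixed point of $\mathfrak a_p$ in an associated bundle extends to a local parallel section. Near a regular point $\cP(\h)$ is a parallel subbundle containing every $R(w,\cdot)$, so $\mathfrak a_p\subset\h_p\ltimes\cP(\h_p)$.

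\begin{lemma}\label{nec}
Suppose the system is Darboux integrable, at some order, at a jet over $p$. Let $\omega\in\mathfrak n_p$ and $e\in T_pN$ satisfy $\omega(e)e=0$, and put $\Omega=\omega(e)$, $\Xi=\omega(\cdot)e$. Then for all large $j$
\begin{equation}\label{prod}
(j\Omega+\Xi)\cdots(2\Omega+\Xi)(\Omega+\Xi)=0\qquad\text{on }\h_pe .
\end{equation}
\end{lemma}

\begin{proof}
Use $Y_j=\nabla_x^{j-1}\varphi_x$ as fibre coordinates on the jet bundles, and write $w=\varphi_y$. Along a wave map
\[
\nabla_xw=0,\qquad\nabla_yY_1=0,\qquad\nabla_yY_{j+1}=\nabla_x\nabla_yY_j+R(w,Y_1)Y_j .
\]
So $D_y$ lifts each vector field $w$ on $N$ to a vector field $\hat w$ on every $J^M$, polynomial along the fibres. First integrals are annihilated by all the $\hat w$.

Encode a point of the fibre as the formal curve $\gamma(s)=\sum_{j\geq1} Y_js^j/j!$ in the tangent space. For $\omega\in\cP$ define the quadratic vector field
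\[
X_\omega(\gamma)=\int_0^s\omega(\gamma)\dot\gamma\,ds .
\]
By \eqref{cyc} the map $\omega\mapsto X_\omega$ is injective, and it is equivariant under the orthogonal group. Induction on $j$ shows that, in a local orthonormal frame,
\[
\hat w=w-\Gamma(w)+X_{R(w,\cdot)}+(\text{terms of degree at least 3 in }\gamma),
\]
where the connection matrix $\Gamma(w)$ acts linearly on $\gamma$. Modulo terms of degree at least 3, these fields have the same brackets as the horizontal lifts for \eqref{C}, with $X_\omega$ in place of translation by $\omega$.

Take the fields in the Lie algebra generated by the $\hat w$ that are tangent to the fibre over $p$, and let $\mathfrak g_p$ consist of their restrictions to that fibre. By the last paragraph, every $H\in\h_p$ is the linear term of an element of $\mathfrak g_p$. Likewise every $X_\omega$ with $\omega\in\mathfrak n_p$ is the quadratic term of an element with no linear term.

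Let $I^1,\dots,I^n$ be as in Definition~\ref{DI}. The functions $D_x^iI^l$, $0\le i\le M-m$, are independent on an open subset of the fibre $J^M_p$, and $\mathfrak g_p$ annihilates them. So the values of $\mathfrak g_p$ span a space of dimension at most $n(m-1)$ at each point of that subset. The fields are polynomial, so this bound holds on the whole fibre, for every $M$. Evaluating at $\epsilon\gamma$ and letting $\epsilon\to0$ shows that their terms of lowest degree obey the same bound. In particular the fields $({\rm ad}\,X_\omega)^jH$, $j\ge0$, obey it.

Now evaluate at $\gamma=se$. The field $X_\omega$ vanishes there, and its linearisation $\Lambda$ satisfies
\[
\Lambda(s^jY)=\frac{s^{j+1}}{j+1}(j\Omega+\Xi)Y .
\]
Hence $({\rm ad}\,X_\omega)^jH$ has the value
\[
(-\Lambda)^j(sHe)=\frac{(-1)^js^{j+1}}{(j+1)!}(j\Omega+\Xi)\cdots(\Omega+\Xi)He .
\]
The nonzero vectors in this sequence are independent, and once one term vanishes so do all later ones. This proves \eqref{prod} for $j\ge n(m-1)$.
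\end{proof}

\begin{lemma}\label{alg}
Let $E$ be a Euclidean space, $\h\subset\so(E)$ a subalgebra, and $\omega\in\cP(\h)$. Then $\omega=0$ in each of the following cases:
\begin{enumerate}
\item for each $e$ with $\omega(e)e=0$, \eqref{prod} holds for large $j$;
\item $\omega$ is $\h$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $\omega(e)e=0$ and put $W=\h e$. Then $\Xi E\subset W$. Also $\Omega W\subset W$, because $\Omega He=[\Omega,H]e$. Identity \eqref{cyc} gives $\Xi-\Xi^*=\Omega$, so $\Sigma=\Xi-\frac12\Omega$ is symmetric. Restrict these operators to $W$. By hypothesis
\[
F(s)=1+\sum_{j\ge1}\frac{s^j}{j!}(j\Omega+\Xi)\cdots(\Omega+\Xi)
\]
is a polynomial. It satisfies $(1-s\Omega)F'=(\frac32\Omega+\Sigma)F$, so
\[
(\ln\det F)'=-\tfrac32\big(\ln\det(1-s\Omega)\big)'+{\rm tr}\big((1-s\Omega)^{-1}\Sigma\big).
\]
Transposition shows that the first term on the right is odd in $s$ and the second is even. Therefore
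\[
\det F(s)\,\det F(-s)\,\det(1-s\Omega)^3=1 .
\]
All three factors are polynomials, so $\det(1-s\Omega)=1$. A nilpotent skew operator is zero, so $\Omega|_W=0$. Then $\Sigma|_W$ is symmetric and, by \eqref{prod}, nilpotent, so it is zero too. Thus $\Xi^*=\Sigma-\frac12\Omega$ vanishes on $W\supset\Xi E$, and $\Xi=0$ on $E$.

We have shown that $\omega(e)e=0$ only if $e$ lies in the common kernel of all the $\omega(Y)$. If $\omega\ne0$, the orthogonal complement $E'$ of that kernel has dimension at least two and is preserved by every $\omega(Y)$. Then $e\mapsto\omega(e)e/|\omega(e)e|$ maps the unit sphere of $E'$ to itself. It is homotopic to the identity, since its value at $e$ is orthogonal to $e$. But it is an even map, and so has even degree. This is a contradiction.

2. Let $E_0=\ker\omega$ and $E_1=E_0^\perp$. Both are $\h$-invariant. For $X\in E_1$, invariance gives $\omega(\omega(X)X)=[\omega(X),\omega(X)]=0$, so $\omega(X)X\in E_0\cap E_1=0$. Hence $g(\omega(X)Y,Z)$ is totally skew on $E_1$, and vanishes there by \eqref{cyc}. It vanishes for $Y,Z\in E_0$ by \eqref{cyc}, and for $Y\in E_0$, $Z\in E_1$ by invariance of the splitting.
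\end{proof}

\begin{theorem}\label{riem}
A connected Riemannian manifold $(N,g)$ of dimension $n$ is Darboux integrable if and only if \eqref{C} has a solution $C\in\Gamma(T^*N\otimes\so(TN))$. In that case the system is Darboux integrable at order $n$ at some jet over every point, $g$ is a steady Ricci soliton, and $g$ is flat if $N$ is compact.
\end{theorem}

\begin{proof}
Suppose $C$ solves \eqref{C}. Along a wave map the operator $\tilde\nabla_x=\nabla_x-C(\varphi_x)$ commutes with $\nabla_y$. The vectors $\tilde Y_j=\tilde\nabla_x^{j-1}\varphi_x$ therefore satisfy $\nabla_y\tilde Y_j=0$, and $\tilde Y_j-Y_j$ has order less than $j$. So the functions $g(\tilde Y_j,\tilde Y_n)$, $1\le j\le n$, are first integrals. Their Jacobian with respect to $Y_n$ is invertible wherever $\tilde Y_1,\dots,\tilde Y_n$ are independent.

Conversely, let $g$ be Darboux integrable. Regular points to which Lemma~\ref{nec} applies form a dense open set. At such a point $\mathfrak n_p=0$ by Lemma~\ref{alg}(1). So $\mathfrak a_p$ is the graph of a 1-cocycle $\h_p\to\cP(\h_p)$. By Lemma~\ref{alg}(2) the orthogonal module $\cP(\h_p)$ has no nonzero invariant vector, so the Casimir operator is invertible on it. The Casimir operator acts trivially on cohomology, and hence the cocycle is a coboundary. Thus $\mathfrak a_p$ has a fixed point, and \eqref{C} has a solution in $\cP(\h)$ near $p$.

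We now join these local solutions. Wherever $C$ exists, the Ricci identity and the second Bianchi identity give
\begin{equation}\label{dR}
(\nabla_XR)(\beta)=-\big(R(\beta)\cdot C\big)(X),\qquad\beta\in\Lambda^2TN .
\end{equation}
For $\beta$ parallel along a curve, this is a homogeneous linear ordinary differential equation for $R(\beta)$. So the kernel of the curvature operator is parallel there. By symmetry so is its image, which therefore equals $\h$.

Let $N_0$ be the open set on which the rank of $R$ takes its largest value. On $N_0$ the image of $R$ is a smooth subbundle, parallel by density. By Lemma~\ref{alg}(2), \eqref{dR} is a pointwise injective linear system for $C\in\cP({\rm im}\,R)$. It is solvable on a dense subset of $N_0$, so it has a unique smooth solution on all of $N_0$. This solution satisfies \eqref{C} by continuity. Along a compact path starting in $N_0$, equation \eqref{C} keeps $C$ bounded up to any first exit point. The linear equation for $R(\beta)$ then shows that the rank does not drop at that point. Hence $N_0=N$.

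Finally, put $\theta(Y)={\rm tr}(X\mapsto C(X)Y)$. Contracting \eqref{C} gives ${\rm Ric}+\nabla\theta=0$, so $\theta$ is closed and $g$ is a steady soliton. A compact steady soliton is Ricci flat \cite{Iv}. In that case ${\rm div}\,R=0$, and $\int|R|^2=\int\langle\nabla C,R\rangle=0$.
\end{proof}

\begin{remark}
For these targets the Cauchy problem again reduces to ordinary differential equations, for all data. Along a solution there is an orthonormal frame $\mathbf e$ parallel for both $\tilde\nabla_x$ and $\nabla_y$. On the diagonal it solves $\nabla_s\mathbf e=C(\varphi_x)\mathbf e$, an equation of Lie type for ${\rm SO}(n)$. The components $c=\mathbf e^{-1}\varphi_x$ depend only on $x$, so they are known from the data. For each $y$ one then integrates $\varphi_x=\mathbf e\,c(x)$, $\nabla_x\mathbf e=C(\varphi_x)\mathbf e$, starting at $(y,y)$. The functions $c$ play the part of the parafermions of gauged WZW models; compare \cite{BakasSfetsos}.
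\end{remark}

\section{Darboux integrable surfaces}

Let $N$ be a surface with Gauss curvature $K$. On $\{K\ne0\}$ put
\[
\ell=\ln|K|,\qquad S=\nabla d\ell+Kg .
\]
The condition $S=0$ says that $g$ is a steady Ricci soliton with potential $\ell$. In Lorentzian signature Darboux integrability turns out to be strictly weaker.

\begin{theorem}\label{surf}
For a pseudo-Riemannian surface the following are equivalent.
\begin{enumerate}
\item The metric is Darboux integrable.
\item On $\{K\ne0\}$ the tensor $S$ is nilpotent as an endomorphism, and is parallel for the Levi-Civita connection of $K^{-1}g$.
\item Every point has a neighbourhood on which $g$ has the form \eqref{model}.
\end{enumerate}
When these hold, the system is Darboux integrable at order at most $3$ at some jet over every point.
\end{theorem}

For any $q$ with $q_{VV}=0$, put
\[
\alpha=\frac{U_xV_x}q,\qquad\varepsilon=\frac{U_xU_y}q,\qquad\Theta=\frac{U_{xx}}{U_x}-\frac{q_VV_x}q .
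\]
Differentiating and using \eqref{wm} gives
\begin{equation}\label{Theta}
D_yU_x=q_U\varepsilon,\qquad D_y\Theta=q_{UU}\varepsilon,\qquad D_x\varepsilon=\Theta\varepsilon .
\end{equation}
The next lemma treats the case that Lemma~\ref{nec} will leave undecided. The integrality argument in its proof is modelled on the way Cartan matrices arise for exponential systems \cite{SY}.

\begin{lemma}\label{hlem}
Suppose $g=du\,dv/(v+h(u))$, with $h'\ne0$, is Darboux integrable at order $m$ at some jet. Then near the base point $h'''=kh'$ for a constant $k$. If $m=2$, then $h''/h'$ is constant.
\end{lemma}

\begin{proof}
Write $D=D_x$ and $P=u_x$. We may assume $P\ne0$. Use $u$, $v$, $P$, $\Theta_j=D^j\Theta$ and $\alpha_j=D^j\alpha$ as coordinates on jets, so that $DP=P\Theta+\alpha$. For a function $f(u)$ let
\[
Z_f=f\,\partial_P+\sum_{j\ge0}\big((D+\Theta)^jf'\big)\,\partial_{\Theta_j} .
\]
Checking on the coordinates shows that $Z_fD=(D+\Theta)Z_f$ on functions of $P,\Theta_j,\alpha_j$. By \eqref{Theta},
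\[
D_y=v_y\partial_v+u_y\Big(\partial_u+\frac{P}{v+h}Z_{h'}\Big).
\]
The field $Z_{h'}$ does not involve $v$. So a first integral $I$ satisfies $I_v=0$, and then $I_u=Z_{h'}I=0$. Differentiating in $u$ gives $Z_fI=0$ for all $f$ in the complex span $\mathcal F$ of $h',h'',\dots$.

In these equations $x$ and the $\alpha_j$ are parameters, and we fix their values after carrying out all differentiations $D$. Definition~\ref{DI} provides a solution $I(P,\Theta_0,\dots,\Theta_{m-2})$ that is not constant. The fields $Z_{h^{(i)}}$, at all values of $u$, are polynomial, and they generate a Lie algebra that is not transitive where $dI\ne0$. By the analytic Frobenius theorem, applied where its rank is locally constant, we may take $I$ to be analytic. In particular complex changes of variables are allowed.

Since $h'\ne0$, the function $I$ involves some $\Theta_j$. Let $r\le m-2$ be the largest such index. The coefficient of $f^{(r+1)}$ in $Z_fI$ is $P^r\partial I/\partial\Theta_r\not\equiv0$. So $h'$ satisfies a linear equation with constant coefficients, and $\mathcal F$ is the kernel of an operator $\prod_{i=1}^d(\partial_u-\lambda_i)$ with $d\le r+1$. If $d=1$, which is forced when $m=2$, we are done.

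Otherwise let $\lambda=\lambda_i$ and $\mu=\lambda_j$ with $i\ne j$. In the coordinates $P$ and $\Phi_l=D^l(\Theta-\lambda P)$ we have
\[
Z_f\Phi_l=(D+\Theta)^l(f'-\lambda f),\qquad DP=\lambda P^2+\Phi_0P+\alpha .
\]
Taking $f=e^{\lambda u}$ shows that $I=I(\Phi_0,\dots,\Phi_r)$. Taking $f\in\mathcal F$ with $f'-\lambda f=e^{\mu u}$ gives
\[
\sum_{l=0}^r\Big(\big(D+\Phi_0+(\lambda+\mu)P\big)^l1\Big)\frac{\partial I}{\partial\Phi_l}=0 .
\]
This is a polynomial identity in $P$, and the coefficient of $P^r$ is $\prod_{l=1}^r(\mu+l\lambda)\,\partial I/\partial\Phi_r$. So $\mu=-l\lambda$ for a positive integer $l$. By symmetry $\lambda=-l'\mu$ for a positive integer $l'$. It follows that $\lambda+\mu=0$. If $d=2$, this gives $h'''=\lambda^2h'$.

If $d\ge3$, all the $\lambda_i$ must vanish, so $1,u,u^2\in\mathcal F$. Use the coordinates $P$, $\Theta$ and $\sigma_l=D^l(\Theta_1-\frac12\Theta^2)$, for which $Z_f\sigma_l=(D+\Theta)^l(f''P)$. Taking $f=1$ and $f=u$ shows that $I=I(\sigma_0,\dots,\sigma_{r-1})$. Taking $f=u^2/2$ gives
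\[
\sum_{l=0}^{r-1}\big((D+\Theta)^lP\big)\frac{\partial I}{\partial\sigma_l}=0 .
\]
Since $DP=P\Theta+\alpha$ and $D\Theta=\sigma_0+\frac12\Theta^2$, the leading term of $(D+\Theta)^lP$ as a polynomial in $\Theta$ is a positive multiple of $P\Theta^l$. Hence $I$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}]
Write $g=du\,dv/q$ in null coordinates, which are complex conjugate in the definite case. Then
\begin{equation}\label{Sform}
K=2q(\ln|q|)_{uv},\qquad S_{uv}=(\ln|Kq|)_{uv},\qquad qS_{uu}=(q\ell_u)_u,\qquad qS_{vv}=(q\ell_v)_v .
\end{equation}
If $S_{uv}=0$, the coordinates can be chosen so that $Kq$ is constant. Call such coordinates \emph{adapted}. They are flat coordinates for $K^{-1}g$, and in them
\begin{equation}\label{adapted}
S=-q^{-1}(q_{uu}\,du^2+q_{vv}\,dv^2).
\end{equation}

$3\Rightarrow1$. By \eqref{Theta},
\[
D_y\big(D_x\Theta-\tfrac12\Theta^2\big)=\varepsilon D_xq_{UU}=a''U_y\alpha .
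\]
So $D_x\Theta-\frac12\Theta^2-a'(U)\alpha$ is a first integral. In the Lorentzian case it and $D_x^2\alpha$ satisfy Definition~\ref{DI} wherever $U_x\ne0$. In the definite case the reality of $q$ forces $q_{UU}=0$, and we use the real and imaginary parts of $\Theta$.

$1\Rightarrow2$. It suffices to prove statement 2 on a dense subset of $\{K\ne0\}$. Identify $Z\in TN$ with the element $\omega(X)Y=g(X,Y)Z-g(Z,Y)X$ of $\cP$. Then \eqref{C} becomes $\nabla Z=K\,{\rm id}$. In the definite case this equation has a solution, by Theorem~\ref{riem} applied to $\pm g$.

In the Lorentzian case let $p$ be a regular point to which Lemma~\ref{nec} applies. Suppose $Z\in\mathfrak n_p$ is not null, and take $e=Z$. Then $\Omega=0$, and $\Xi$ acts as $-g(Z,Z)$ on $\h_pe=Z^\perp$. This contradicts \eqref{prod}. So $\mathfrak n_p$ lies in a null line, say $\R\partial_v$. On $T_pN/\R\partial_v$ the algebra $\mathfrak a_p$ acts through a one-dimensional algebra with nonzero linear part, and so has a fixed point. Thus the $\partial_u$-component of $\nabla Z=K\,{\rm id}$ is solvable near $p$.

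In both cases we obtain a function $z$ with
\[
z_v=0,\qquad z_u-zq_u/q=K .
\]
Differentiating the second equation in $v$ gives $K_v=-zK/(2q)$, that is, $z=-2q\ell_v$. The two equations now say that $S_{vv}=0$ and $S_{uv}=0$. In the definite case conjugation gives $S=0$.

In the Lorentzian case $S$ is nilpotent, and by \eqref{adapted} $q$ is affine in an adapted coordinate $v$. The coefficient of $v$ is nonzero on a dense set, because $K\neq0$. There a change of $u$ gives $q=v+h(u)$. Then $K=-2h'/q$ and
\begin{equation}\label{Sh}
K^{-1}g=-\frac{du\,dv}{2h'},\qquad S=(h'h'''-h''^2)\Big(\frac{du}{h'}\Big)^2 .
\end{equation}
By Lemma~\ref{hlem} the function $h'h'''-h''^2$ has zero derivative on a dense set. So $S$ is parallel for $K^{-1}g$.

$2\Rightarrow3$. In the definite case $S=0$. Then $g(d\ell,d\ell)+2K$ is locally constant, so $\ell$ stays bounded along compact paths. On each component of $N$, therefore, $K$ vanishes everywhere or nowhere. In the latter case \eqref{adapted} shows that $q$ is affine in each of $u$ and $v$.

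In the Lorentzian case, first consider a null coordinate rectangle on which $K\ne0$. After exchanging $u$ and $v$ if necessary, we have $q_{vv}=0$ and $q_{uu}=-cq$ in adapted coordinates, with $c$ constant. So $q=a_1(u)v+b_1(u)$, where $a_1''=-ca_1$ and $b_1''=-cb_1$. Let $\chi_0,\chi_1$ be a basis of solutions of $4\chi''=-c\chi$. Their products span the solutions of $F'''=-cF'$, so $a_1$ and $b_1$ are quadratic forms in $\chi_0,\chi_1$. Hence $g$ has the form \eqref{model} in terms of $U=\chi_1/\chi_0\in\mathbb{RP}^1$ and $V=v$. Near any given point a M\"obius transformation makes $U$ finite. The extension to points with $K=0$ is carried out in Appendix~\ref{app}.
\end{proof}

\begin{corollary}
Near each point of a dense open set, a Darboux integrable Lorentzian surface is flat or is a constant multiple of
\[
\frac{du\,dv}{v+h(u)},\qquad h=u,\quad e^u,\quad u^2,\quad\cosh u,\quad\sinh u,\quad\cos u .
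\]
The first two metrics are Darboux integrable at order $2$. The last four are Darboux integrable at order $3$ but not at order $2$, and they have no nonzero local Killing field.
\end{corollary}

\begin{proof}
Normalise the solutions of $h'''=kh'$ by affine changes of $u$ and $v$. By \eqref{Sh} all six metrics satisfy statement 2 of Theorem~\ref{surf}, and $S=0$ exactly for the first two. When $S=0$, $\Theta$ is a first integral in adapted coordinates, by \eqref{Theta} and \eqref{adapted}. When $S\ne0$, Lemma~\ref{hlem} excludes order 2.

If $S=c\,du^2\ne0$ in adapted coordinates, a Killing field preserves both $du\,dv$ and $du^2$, so it is a translation. It must also annihilate $q=a_1v+b_1$, which is a constant multiple of $1/K$. For a nonzero translation this makes $a_1$ constant. Then $a_1''=-ca_1$ gives $a_1=0$, contrary to $K\neq0$.
\end{proof}

The case $h=u$ is the metric of \cite{CV}, and the case $h=e^u$ contains \eqref{g0}. We have not found the other four in the literature on wave maps. For them \eqref{Theta} gives $u_{xy}=h'\varepsilon$ and $(\ln|\varepsilon|)_{xy}=h''\varepsilon$. These are field equations of two-dimensional dilaton gravity with potential $h'$, and for $h'=\sinh u$ they are known to split into two Liouville equations \cite{KOY}.

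\section{Concluding remarks}

For surfaces, raising the order beyond three yields no further Darboux integrable metrics, and Theorem~\ref{cauchy} solves the Cauchy problem for every local model. For Riemannian targets of dimension $n$, raising it beyond $n$ yields none.

Two questions are not settled here. The first is to list the Riemannian solutions of $R=\nabla C$ explicitly for $n\ge3$. Products of flat spaces and soliton surfaces are solutions, and the coset models discussed in \cite{BakasSfetsos} are natural further candidates. The second is to treat indefinite targets with $n\ge3$. Lemma~\ref{nec} still applies to them, but the last four metrics of the corollary show that \eqref{C} is no longer necessary in indefinite signature.

\appendix
\section{Continuation across the zeros of the curvature}\label{app}

We complete the proof of $2\Rightarrow3$ in Theorem~\ref{surf}. Let $g=du\,dv/Q$ on an open rectangle $I\times I'$, with $K\not\equiv0$.

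On each component of $\{K\ne0\}$, either $S_{vv}\equiv0$ or $S_{uu}\equiv0$. In the first case $Q\ell_v$ is constant on vertical segments, by \eqref{Sform}. So $K$ cannot tend to zero along them, and the component is a strip $I_0\times I'$. In the second case it is a horizontal strip. Vertical and horizontal strips meet, so we may assume that $S_{vv}=0$ on every component.

On a component $I_0\times I'$ we have found immersions $U:I_0\to\mathbb{RP}^1$ and $V:I'\to\R$, and a polynomial $q$ as in \eqref{model}, such that
\begin{equation}\label{iso}
Q(u,v)\,U'(u)\,V'(v)=q(U(u),V(v)).
\end{equation}
Here $q\,\partial_U$ is regarded as a vector field on $\mathbb{RP}^1$. Fix $v_0\in I'$. At $v=v_0$, equation \eqref{iso} says that $U$ is a reparametrised nonconstant orbit of such a field. It therefore extends $U$ to an immersion of all of $I$.

Let $I_1\supset I_0$ be the largest interval on which \eqref{iso} holds for all $v$. It is closed in $I$. Suppose it has an endpoint $u_*\in I$; we may assume that $U(u_*)$ is finite. Over $I_1$ we have $K=2(a'b-ab')(U)/q$, and $a'b-ab'$ is a nonzero polynomial. So $K(\cdot,v_0)$ does not vanish to infinite order at $u_*$, and it has no zeros in a small interval beyond $u_*$. Over that interval, and at $u_*$ by continuity, \eqref{iso} holds for another triple $(\tilde q,\tilde U,\tilde V)$, where $\tilde U$ is extended to $I$ in the same way.

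Reparametrise $u$ and $v$ so that $Q(u,v_0)$ and $Q(u_*,v)$ are constant. By \eqref{iso}, each of $U,\tilde U,V,\tilde V$ then solves an autonomous polynomial differential equation, and so is analytic. The functions $q/(U'V')$ and $\tilde q/(\tilde U'\tilde V')$ are therefore analytic on the rectangle. They agree with the smooth function $Q$ on opposite sides of $u=u_*$, so they have the same Taylor series there and coincide. Thus \eqref{iso} holds beyond $u_*$, a contradiction. Hence $I_1=I$, and $g$ has the form \eqref{model} near every point of the rectangle. \qed

\end{document}
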